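\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}

\begin{document}
\setcounter{section}{-1}

\title[Denominator identity by partial fractions]{The denominator identity
for $\fgl(2|2)\hat{}$ from one finite partial fraction expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the denominator identity for the affine
Lie superalgebra $\fgl(2|2)\hat{}$, which was conjectured by V.~Kac and
M.~Wakimoto and proved by M.~Gorelik. The identity says that the product of
the $q$-translates of one rational function is proportional to their
normalized sum. Modulo $q^{N+1}$, this is the partial fraction expansion of
the product of $2N+1$ translates.
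\end{abstract}

\maketitle

\section{Introduction}
V.~Kac and M.~Wakimoto conjectured a denominator identity for
$\fgl(2|2)\hat{}$ in~\cite{KW}, 7.1, and M.~Gorelik established it
in~\cite{G}. The purpose of this note is to derive it from the fact that a
rational function without poles is constant.

All infinite products that we need are expressed through
$$[z]:=\prod_{k=1}^{\infty}(1-q^kz)(1-q^kz^{-1}).$$
Note that $[z]=[z^{-1}]$ and $[1]=\prod_{k\geq 1}(1-q^k)^2$.
The Weyl denominator of $\fgl(2|2)\hat{}$ is
$$\hat{R}=\frac{(1-x)(1-xy_1y_2)\,[x]\,[xy_1y_2]\,[1]^2}
{\prod_{i=1}^2(1+y_i)(1+xy_i)\,[-y_i]\,[-xy_i]},$$
and the main result of~\cite{G} reads as follows.

\begin{thm}
One has
\begin{equation}\label{denom}
\hat{R}=\frac{[1]}{[y_1/y_2]}\sum_{n\in\Z}
\Bigl(\frac{q^n}{(1+q^ny_1)(1+q^ny_2)}-
\frac{q^nx}{(1+q^nxy_1)(1+q^nxy_2)}\Bigr),
\end{equation}
both as formal series and as meromorphic functions for $|q|<1$,
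$xy_1y_2\neq 0$.
\end{thm}

In the conjecture of~\cite{KW} the factor $[1]/[y_1/y_2]$ is written as a
series. That expansion is proved in~\ref{factor}, so we obtain the
conjecture in its original form too.

The identity has a history outside Lie theory. Up to a common factor, the
substitution $(a,b,c)=(-y_1,-y_2^{-1},-xy_2)$ turns the Lambert series
identity of G.~Andrews, R.~Lewis and Z.-G.~Liu~\cite{ALL}
into~(\ref{denom}). Their identity was stated earlier by
K.~Venkatachaliengar (see~\cite{M}). It is a special case of Bailey's
${}_6\psi_6$ sum, and in Weierstrass' notation it is the formula for
$\zeta(u)+\zeta(v)+\zeta(w)-\zeta(u+v+w)$ usually attributed to Frobenius and
Stickelberger. The case $y_1=y_2$ appears in~\cite{B}, and has an elementary
proof in~\cite{D}. So the earlier proofs of~(\ref{denom}) include the following.

(a) In~\cite{G} the action of the affine Weyl group shows that the ratio of
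the two sides depends only on $q$ and $y_1/y_2$, and the ratio is then found
by complex analysis. M.~Gorelik and S.~Reif~\cite{GR} treat all
$\fgl(n|n)\hat{}$, using the Casimir operator, the finite-dimensional
denominator identity and an evaluation.

(b) One checks that both sides are meromorphic and invariant under
$x\mapsto qx$, locates their poles, compares the residues and applies
Liouville's theorem. This is the classical argument, and the shortest earlier
one known to us; see~\cite{L}, Sections 4 and 5, for general statements of
this kind.

(c) S.~H.~Chan~\cite{C} expands general theta quotients in Lambert series, by
taking limits of partial fraction expansions of truncated products, and then
deduces the identity of~\cite{ALL} from one of these expansions.

(d) A.~P.~Maw~\cite{M} gives an elementary treatment which starts from the
Jacobi triple product and the expansion~(\ref{recip}) below.

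Our proof is closest to~(c), and the idea of expanding a truncated product in
partial fractions is borrowed from there; the comparison of principal parts
is also the core of~(b). What we add is the form~(\ref{denom1}) of the
identity, which involves a single rational function $p$, and the finite
formula~(\ref{finite}), which agrees with it modulo $q^{N+1}$. This leaves
two steps: a partial fraction expansion and a count of powers of $q$. In
contrast with~(b), the formal identity is obtained with no function theory
and no periodicity. In contrast with~(c) and~(d), it needs no analytic
passage to the limit, no transformation of Lambert series and no auxiliary
identity. Even the residues of $p$ are never computed.

Kac and Wakimoto observed that~(\ref{denom}) implies Jacobi's formula for
sums of eight squares,
\begin{equation}\label{jacobi}
\square(q)^8=1+16\sum_{n,k=1}^{\infty}(-1)^{(n+1)k}k^3q^{nk},
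\qquad \square(q):=\sum_{j\in\Z}q^{j^2}.
\end{equation}

Section 1 fixes conventions and restates~(\ref{denom}). Section 2 contains
the proof, which depends only on~\ref{series} and~\ref{anform}. In Section 3
we read off~(\ref{jacobi}).

\section{Notation}
\subsection{Power series}\label{series}
Let $K:=\Q(x,y_1,y_2)$. We work in $K[[q]]$, and $O(q^m)$ stands for an
element of $q^mK[[q]]$. Let $g\in K(z)$ have no pole at $0$ or $\infty$, and
let $u\in K$ be non-zero. The Taylor expansions of $g$ at $0$ and $\infty$
give
\begin{equation}\label{taylor}
g(q^nu)=g(0)+O(q^n),\qquad g(q^{-n}u)=g(\infty)+O(q^n)\qquad (n>0).
\end{equation}

\subsubsection{}\label{meaning}
It suffices to prove~(\ref{denom}) in $K[[q]]$. Indeed, let
$\Lambda\subset K$ be obtained from $\Z[x,y_1,y_2]$ by inverting
$x$, $y_i$, $1+y_i$ and $1+xy_i$ for $i=1,2$. The $n$th summand
of~(\ref{denom}) lies in $q^{|n|}\Lambda[[q]]$, so both sides lie in
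$\Lambda[[q]]$.

In Lie theory the two sides are expanded in
$\Z[[x,y_1,y_2,q(xy_1y_2)^{-1}]]$, whose four variables correspond to the
simple roots. This ring and $\Lambda[[q]]$ are both subrings of
$\Z[[x,y_1,y_2]][(xy_1y_2)^{-1}][[q]]$, where the two expansions coincide
because inverses are unique.

If $x,y_1,y_2$ are non-zero complex numbers with $y_i,xy_i\neq-1$, then the
products and the sum converge locally uniformly in $|q|<1$, away from their
poles. Both sides are thus meromorphic in $q$ and regular at $q=0$, and they
are equal as soon as their Taylor series are.

\subsection{The first factor}\label{factor}
The next lemma serves only to pass from~(\ref{denom}) to the form given
in~\cite{KW}. In~\cite{G} it is deduced from the denominator identity for
$\fsl(2|1)\hat{}$. We include the classical argument by partial fractions.

\begin{lem}
Formally in $q$, and also for $|q|<|y|<|q|^{-1}$, one has
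$$\frac{[1]}{[y]}=1+\sum_{k=1}^{\infty}(y^k+y^{-k}-y^{k-1}-y^{1-k})
\sum_{j=0}^{\infty}(-1)^jq^{(j+1)(j+2k)/2}.$$
\end{lem}
\begin{proof}
Set $(q)_m:=\prod_{k=1}^m(1-q^k)$. Partial fractions in $y$ give
\begin{align*}
\frac{1}{(1-y)\prod_{k=1}^N(1-q^ky)(1-q^ky^{-1})}
&=\frac{(-y)^Nq^{-N(N+1)/2}}{\prod_{|k|\leq N}(1-q^ky)}\\
&=\sum_{|n|\leq N}\frac{(-1)^nq^{n(n+1)/2}}{(q)_{N-n}(q)_{N+n}(1-q^ny)},
\end{align*}
because at $y=q^{-n}$ the factors $1-q^ky$ with $|k|\leq N$, $k\neq n$
multiply to $(-1)^{N+n}q^{-(N+n)(N+n+1)/2}(q)_{N+n}(q)_{N-n}$. The $n$th term
is $O(q^{|n|})$, so we may let $N\to\infty$ coefficientwise in $q$:
\begin{equation}\label{recip}
\frac{[1]}{[y]}=(1-y)\sum_{n\in\Z}\frac{(-1)^nq^{n(n+1)/2}}{1-q^ny}.
\end{equation}
By the geometric series, the summands with $n=\pm(j+1)$ add up to
$$(-1)^j\sum_{k\geq1}q^{(j+1)(j+2k)/2}(y^{-k}-y^{k-1}),$$
which gives the formal statement. Since $(j+1)(j+2k)/2\geq j+k$, both sides
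of the lemma are holomorphic in the disc $|q|<\min(|y|,|y|^{-1})$, so they
agree there.
\end{proof}

\subsection{Another form of the identity}\label{anform}
Set $c:=(1+y_1)(1+y_2)$ and
$$p(z):=\frac{(1-z)(1-y_1y_2z)}{(1+y_1z)(1+y_2z)}
=1-\frac{cz}{(1+y_1z)(1+y_2z)}.$$
Then $p(0)=p(\infty)=1$ and $p(1)=0$. The poles of $p$ are $z_i:=-y_i^{-1}$,
$i=1,2$, and both are simple. Pairing the factors with indices $k$ and $-k$,
we get
$$H(z):=\prod_{k\neq0}p(q^kz)=\frac{[z]\,[y_1y_2z]}{[-y_1z]\,[-y_2z]}.$$
Since $[z]=[z^{-1}]$, this product takes the same value at the two poles:
$$C:=H(z_1)=H(z_2)=\frac{[-y_1]\,[-y_2]}{[1]\,[y_1/y_2]}.$$
Multiply~(\ref{denom}) by $c\,[-y_1][-y_2]/[1]^2$. By the first formula for
$p$, the left-hand side becomes $p(x)H(x)$. By the second, $c$ times the
$n$th summand is $p(q^nx)-p(q^n)$. Hence~(\ref{denom}) is equivalent to
\begin{equation}\label{denom1}
\prod_{n\in\Z}p(q^nx)=C\sum_{n\in\Z}\bigl(p(q^nx)-p(q^n)\bigr).
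\end{equation}

\section{Proof of the denominator identity}
Write $p=1+p_1+p_2$, where $p_i$ is the principal part of $p$ at $z_i$, that
is, a constant multiple of $(z-z_i)^{-1}$. Fix $N\geq0$.

\subsection{Partial fractions}
We claim that
\begin{equation}\label{finite}
\prod_{|n|\leq N}p(q^nx)=\sum_{|n|\leq N}\sum_{i=1}^2
C_{n,i}\bigl(p_i(q^nx)-p_i(q^n)\bigr),
\end{equation}
where
$$C_{n,i}:=\prod_{|k|\leq N,\ k\neq n}p(q^{k-n}z_i).$$
View both sides as rational functions of $x$ over $\Q(y_1,y_2,q)$. They are
finite at $\infty$, and their poles lie among the pairwise distinct points
$q^{-n}z_i$. At $x=q^{-n}z_i$ the factor $p(q^nx)$ has a simple pole with
principal part $p_i(q^nx)$, while the other factors are regular and multiply
to $C_{n,i}$. So the difference of the two sides has no poles and is
constant. Both sides vanish at $x=1$, which proves~(\ref{finite}).

\subsection{Reduction modulo $q^{N+1}$}
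By~(\ref{taylor}), $p(q^jz_i)=1+O(q^{|j|})$ for $j\neq0$. The product
$C_{n,i}$ is obtained from $C=\prod_{j\neq0}p(q^jz_i)$ by omitting some
factors, all of which have $|j|>N-|n|$. Therefore
$$C_{n,i}=C+O(q^{N+1-|n|}).$$
Applying~(\ref{taylor}) to $p_i$ (the case $n=0$ is trivial), we also have
$$p_i(q^nx)-p_i(q^n)=O(q^{|n|}).$$
The two exponents add up to $N+1$. So we may replace every $C_{n,i}$
in~(\ref{finite}) by $C$ at the cost of $O(q^{N+1})$, and summing over $i$
gives
$$\prod_{|n|\leq N}p(q^nx)
=C\sum_{|n|\leq N}\bigl(p(q^nx)-p(q^n)\bigr)+O(q^{N+1}).$$
By~(\ref{taylor}), the factors and summands with $|n|>N$ do not
affect~(\ref{denom1}) modulo $q^{N+1}$. Thus~(\ref{denom1}) holds modulo
$q^{N+1}$ for every $N$, and the Theorem is proved.\qed

\section{Application to Jacobi identity~(\ref{jacobi})}
By~\ref{meaning} we may put $y_1=y_2=1$ in~(\ref{denom1}). Then
$$p(z)=p(z^{-1})=\Bigl(\frac{1-z}{1+z}\Bigr)^2
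=1+4\sum_{k=1}^{\infty}(-1)^kk\,z^k.$$
Combining the summands with indices $\pm n$ and dividing by $Cp(x)$, we obtain
$$\frac{[1]^2[x]^2}{[-1]^2[-x]^2}=1+4\sum_{n,k=1}^{\infty}(-1)^kk\,q^{nk}\,
\frac{(1+x)^2}{x^k}\Bigl(\frac{1-x^k}{1-x}\Bigr)^2.$$
The coefficient of each power of $q$ is a Laurent polynomial in $x$, so we
may put $x=1$:
$$\Bigl(\frac{[1]}{[-1]}\Bigr)^4=1+16\sum_{n,k=1}^{\infty}(-1)^kk^3q^{nk}.$$
By Gauss' identity $\square(-q)=\prod_{k\geq1}(1-q^k)/(1+q^k)$
(see~\cite{A}, Chapter 2), the left-hand side is $\square(-q)^8$. Replacing
$q$ by $-q$ gives~(\ref{jacobi}).

\end{document}
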